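\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\title{An elementary proof of non-squeezing for the BBM equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the periodic BBM equation
$$u_t+u_x+uu_x-u_{txx}=0,\qquad x\in\T,\ t\in\R .$$
Roum\'egoux showed that its flow cannot map the ball $B_r$ of $H^{1/2}_0(\T)$ into a symplectic cylinder of smaller radius. We prove this theorem without any symplectic topology, by running a single Fourier mode backwards in time and using the conservation of the $H^1$ norm. The flow itself is constructed with one energy estimate.
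\end{abstract}

\maketitle

\section{Introduction}

In 1972 Benjamin, Bona and Mahony \cite{BBM} proposed to model long water waves by
\begin{equation}\label{eq:bbm}
u_t+u_x+uu_x-u_{txx}=0
\end{equation}
rather than by the Korteweg--de Vries (KdV) equation. They solved \eqref{eq:bbm} by inverting $1-\partial_x^2$ and using the conservation of
$$\|u\|_{H^1}^2=\int (u^2+u_x^2)\,dx .$$
Global well-posedness in $H^s$ for all $s\geq0$ is due to Bona and Tzvetkov \cite{BT} on the line, and to Roum\'egoux \cite{R} on the circle $\T=\R/2\pi\Z$.

We write $\Phi_t$ for the flow of \eqref{eq:bbm} on the space $Z=H^{1/2}_0(\T)$ of real $H^{1/2}$ functions with zero mean. As in \cite{R}, this space is normed so that the functions
$$\vphi_n^{+}=\sqrt{\frac{n}{\pi(n^2+1)}}\cos(nx),\qquad
\vphi_n^{-}=\sqrt{\frac{n}{\pi(n^2+1)}}\sin(nx),\qquad n\geq1,$$
form an orthonormal basis. For $u=\sum (p_n\vphi_n^++q_n\vphi_n^-)$ we then have
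\begin{equation}\label{eq:norms}
\|u\|_Z^2=\sum_{n\geq1}(p_n^2+q_n^2),\qquad
\|u\|_{H^1}^2=\sum_{n\geq1}n\,(p_n^2+q_n^2).
\end{equation}
The ball and the cylinder are
$$B_r=\{u\in Z:\|u\|_Z<r\},\qquad
\mathcal C_{R,n_0}=\{u\in Z: p_{n_0}^2+q_{n_0}^2<R^2\}.$$
We give a new proof of the main result of \cite{R}.

\begin{thm}[{\cite[Theorem 1.1]{R}}]\label{thm:main}
Let $t\in\R$, $n_0\geq1$ and $r,R>0$. The inclusion $\Phi_t(B_r)\subset\mathcal C_{R,n_0}$ implies $r\leq R$.
\end{thm}

Non-squeezing was discovered by Gromov \cite{G} in finite dimension. Kuksin \cite{K} extended it to Hamiltonian flows that are compact perturbations of linear ones, by constructing an infinite-dimensional Hofer--Zehnder capacity. The proof in \cite{R} follows this construction and checks Kuksin's hypotheses by means of bilinear estimates and a frequency splitting. Bourgain \cite{B} treated the cubic Schr\"odinger equation by applying Gromov's theorem to truncated flows, and Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} did so for KdV. Later abstract theorems rest on convex duality \cite{AM}, holomorphic curves \cite{ST} or a minimax argument \cite{Ri}. Abbondandolo \cite{A} has recently shown that non-squeezing fails for general symplectomorphisms of a Hilbert space.

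Our proof needs none of these tools. It is closest to three side remarks in the literature. Abbondandolo and Majer \cite[Introduction]{AM} point out that for the Schr\"odinger equation, balls centred at the origin pose no problem, because the norm of the phase space is conserved. For KdV, a footnote in the introduction of \cite{CKSTT} notes that $L^2$ conservation and time reversal give a statement similar to non-squeezing, but with other weights and another set of data. A second footnote there notes, for a different purpose, that a datum of frequency $n$ excites only multiples of $n$. The step which we have not found elsewhere is to combine the last two remarks. Functions of $Z$ with period $2\pi/n$ satisfy $n\|u\|_Z^2\leq\|u\|_{H^1}^2$, with equality on the $n$-th mode. So one can pass from the conserved norm to the norm of $Z$ without any loss.

Section \ref{sec:abstract} gives this argument under three assumptions, and Section \ref{sec:bbm} checks them for BBM. Together they prove Theorem \ref{thm:main}, including the existence of $\Phi_t$, from the Cauchy--Lipschitz theorem, Gronwall's lemma and the embeddings $H^{1/2}\subset L^4$ and $H^1\subset L^\infty$.

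Section \ref{sec:compl} is not needed for Theorem \ref{thm:main}. It gives short proofs of two further facts about BBM that follow from \cite{R}: non-squeezing for translated balls, and global well-posedness in every $H^s$, $s\geq0$. For translated balls, and only there, we use Gromov's finite-dimensional theorem.

\section{A conservation law and an abstract non-squeezing theorem}
\label{sec:abstract}

In this section $Z$ may be any real Hilbert space with an orthonormal basis $(\vphi_n^\pm)_{n\geq1}$ and coordinates $(p_n,q_n)$. Put
$$E(u)=\sum_{n\geq1}n\,(p_n^2+q_n^2)\in[0,+\infty],$$
and let $V_m$ be the closed span of those $\vphi_n^\pm$ for which $m$ divides $n$. Consider maps $\Phi_t$, $t\in\R$, with the following properties.
\begin{description}
\item[(H1)] They form a global flow on $Z$, that is, $\Phi_0=I$ and $\Phi_t\circ\Phi_s=\Phi_{t+s}$.
\item[(H2)] $E(\Phi_t(u))=E(u)$ for all $t$, whenever $E(u)<\infty$.
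\item[(H3)] $\Phi_t(V_m)\subset V_m$ for all $t$ and all $m\geq1$.
\end{description}

\begin{thm}\label{thm:abstract}
Under these assumptions, for all $t$, $r$ and $n_0$, the set $\Phi_t(B_r)$ contains the disc
$$D=\{p\,\vphi_{n_0}^++q\,\vphi_{n_0}^-: p^2+q^2<r^2\}.$$
In particular, $\Phi_t(B_r)\subset\mathcal C_{R,n_0}$ implies $r\leq R$.
\end{thm}

\begin{proof}
Let $v\in D$ and $u_0=\Phi_{-t}(v)$. By (H3), $u_0\in V_{n_0}$, so $u_0$ has no modes below $n_0$. Together with (H2), this gives
$$n_0\|u_0\|_Z^2\leq E(u_0)=E(v)=n_0\|v\|_Z^2<n_0r^2 .$$
Hence $u_0\in B_r$, and $v=\Phi_t(u_0)\in\Phi_t(B_r)$ by (H1). If $R<r$, the point $R\vphi_{n_0}^+$ lies in $D$ but not in $\mathcal C_{R,n_0}$.
\end{proof}

\section{Application to the BBM equation}
\label{sec:bbm}

\subsection{The vector field}

We return to $Z=H^{1/2}_0(\T)$. Applying $(1-\partial_x^2)^{-1}$ to \eqref{eq:bbm} gives the equivalent equation
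\begin{equation}\label{eq:ode}
\dot u=F(u),\qquad F(u)=K\big(u+\tfrac12u^2\big),\qquad K=-\partial_x(1-\partial_x^2)^{-1}.
\end{equation}

\begin{lem}\label{lem:F}
The map $F$ sends $Z$ into $Z\cap H^1$. For $u,v\in Z$ and $w\in H^1$,
\begin{gather}
\|F(u)-F(v)\|_{H^1}\leq C(1+\|u\|_Z+\|v\|_Z)\,\|u-v\|_Z,\label{eq:lip}\\
\langle F(u),w\rangle_{H^1}=\int_\T\big(u+\tfrac12u^2\big)w_x\,dx.\label{eq:dual}
\end{gather}
\end{lem}

\begin{proof}
The symbol of $K$ is $-ik/(1+k^2)$. So for $f\in L^2$ the function $Kf$ has zero mean, and Parseval's identity gives
$$\|Kf\|_{H^1}\leq\|f\|_{L^2},\qquad \langle Kf,w\rangle_{H^1}=\int_\T fw_x\,dx .$$
It remains to use $Z\subset L^4$ and $\|u^2-v^2\|_{L^2}\leq\|u+v\|_{L^4}\|u-v\|_{L^4}$.
\end{proof}

We shall also use that every $w\in H^1$ satisfies
\begin{equation}\label{eq:cancel}
\int_\T\big(w+\tfrac12w^2\big)w_x\,dx=\int_\T\big(\tfrac12w^2+\tfrac16w^3\big)_x\,dx=0 .
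\end{equation}

\subsection{Verification of (H1)}

\begin{prop}\label{prop:flow}
For every $u_0\in Z$, equation \eqref{eq:ode} has a unique solution $u\in C^1(\R,Z)$ with $u(0)=u_0$. Moreover $u-u_0\in C^1(\R,H^1)$, and if $\|u_0\|_Z\leq\rho$ then
\begin{equation}\label{eq:bound}
1+\|u(t)-u_0\|_{H^1}^2\leq e^{C_\rho|t|},
\end{equation}
where $C_\rho$ depends only on $\rho$.
\end{prop}

\begin{proof}
Since $\|\cdot\|_Z\leq\|\cdot\|_{H^1}$, estimate \eqref{eq:lip} shows that $F:Z\to Z$ is Lipschitz on bounded sets. The Cauchy--Lipschitz theorem gives a unique maximal solution $u$, which is global if it stays bounded on bounded time intervals. By \eqref{eq:lip} again,
$$w(t)=u(t)-u_0=\int_0^tF(u(\tau))\,d\tau$$
is $C^1$ with values in $H^1$. Substituting $u=u_0+w$ in \eqref{eq:dual} and using \eqref{eq:cancel}, we get
$$\frac12\frac d{dt}\|w\|_{H^1}^2=\langle F(u),w\rangle_{H^1}
=\int_\T\big(u_0+\tfrac12u_0^2+u_0w\big)w_x\,dx .$$
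The absolute value of this integral is at most
$$\Big(\|u_0+\tfrac12u_0^2\|_{L^2}+\|u_0\|_{L^2}\|w\|_{L^\infty}\Big)\|w\|_{H^1}
\leq\tfrac12C_\rho\big(1+\|w\|_{H^1}^2\big),$$
because $Z\subset L^4$ and $H^1\subset L^\infty$. Gronwall's lemma yields \eqref{eq:bound} on the interval of existence, which is therefore $\R$.
\end{proof}

The group law for $\Phi_t:u_0\mapsto u(t)$ follows from uniqueness.

\subsection{Verification of (H2)}

By \eqref{eq:norms}, $E(u)=\|u\|_{H^1}^2$. If $u_0\in Z\cap H^1$, then $u\in C^1(\R,H^1)$ by Proposition \ref{prop:flow}. Hence \eqref{eq:dual} and \eqref{eq:cancel} give
$$\frac d{dt}\|u\|_{H^1}^2=2\langle F(u),u\rangle_{H^1}=0 .$$

\subsection{Verification of (H3)}

The space $V_m$ consists of the $2\pi/m$-periodic elements of $Z$. If $u_0\in V_m$, then $u(t,x)$ and $u(t,x+2\pi/m)$ solve \eqref{eq:ode} with the same datum, so they are equal.

\medskip
Theorem \ref{thm:abstract} now applies, and the proof of Theorem \ref{thm:main} is complete.

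\begin{rmq}
The norm $\|(1-\partial_x^2)^{1/4}u\|_{L^2}$ is at most $\|u\|_Z$. Its ball of radius $r$ thus contains $B_r$, and Theorem \ref{thm:main} holds for this ball as well.
\end{rmq}

\section{Two complements}
\label{sec:compl}

\subsection{Balls with arbitrary centre}

The argument of Section \ref{sec:abstract} uses that the ball is centred at the origin, as it is in Theorem \ref{thm:main}. Kuksin's theorem, in the form \cite[Theorem 2.1]{R}, also covers translated balls. We recover this for BBM by Bourgain's truncation scheme \cite{B}, for which \eqref{eq:lip} and \eqref{eq:bound} supply all the estimates. We need the following result.

\begin{thm}[Gromov \cite{G}]\label{thm:gromov}
Let $1\leq n_0\leq N$. If a diffeomorphism of $\R^{2N}$ preserves $\sum dp_n\wedge dq_n$ and maps an open Euclidean ball of radius $r$ into a cylinder $\{(p_{n_0}-a)^2+(q_{n_0}-b)^2<R^2\}$, then $r\leq R$.
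\end{thm}

\begin{thm}\label{thm:translated}
Let $\bar u,\bar v\in Z$. If $\Phi_t(\bar u+B_r)\subset\bar v+\mathcal C_{R,n_0}$, then $r\leq R$.
\end{thm}

\begin{proof}
For $N\geq n_0$, let $\Pi^N$ be the projector onto the span $Z^N$ of the $\vphi_n^\pm$ with $n\leq N$. It is orthogonal for both norms in \eqref{eq:norms}. Consider on $Z$ the equation
\begin{equation}\label{eq:trunc}
\dot v=\Pi^NF(v),\qquad v(0)=u_0 .
\end{equation}
Here $w=v-u_0$ lies in $Z^N$, so $\langle\Pi^NF(v),w\rangle_{H^1}=\langle F(v),w\rangle_{H^1}$. The proof of Proposition \ref{prop:flow} therefore applies unchanged. Equation \eqref{eq:trunc} has a global flow $\Phi^N$, which obeys \eqref{eq:bound} with the same constant.

Let $u_0\in\bar u+B_r$. For $|\tau|\leq|t|$, the solutions $u(\tau)=\Phi_\tau(u_0)$ and $v(\tau)=\Phi^N_\tau(u_0)$ stay in a ball of $Z$ independent of $N$ and $u_0$. By \eqref{eq:norms}, $\|(I-\Pi^N)f\|_Z\leq N^{-1/2}\|f\|_{H^1}$ for $f\in Z\cap H^1$. So \eqref{eq:lip} and $F(0)=0$ give
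\begin{align*}
\|\dot u-\dot v\|_Z&\leq\|(I-\Pi^N)F(u)\|_Z+\|F(u)-F(v)\|_Z\\
&\leq L\big(N^{-1/2}+\|u-v\|_Z\big),
\end{align*}
with $L$ independent of $N$ and $u_0$. By Gronwall's lemma, $\|u(t)-v(t)\|_Z\leq\eps_N$, where $\eps_N=N^{-1/2}e^{L|t|}$. Hence
$$\Phi_t^N(\bar u+B_r)\subset\bar v+\mathcal C_{R+\eps_N,n_0}.$$

Now let $H(v)=\int_\T(\frac12v^2+\frac16v^3)\,dx$. The coordinate of $F(v)$ along $\vphi_n^\pm$ is $\frac1n\langle F(v),\vphi_n^\pm\rangle_{H^1}$, and $\partial_x\vphi_n^\pm=\mp n\vphi_n^\mp$. By \eqref{eq:dual}, equation \eqref{eq:trunc} thus reads
$$\dot p_n=-\frac{\partial H}{\partial q_n},\qquad
\dot q_n=\frac{\partial H}{\partial p_n}\qquad(n\leq N),$$
the other coordinates being constant. On the invariant affine space $\bar u+Z^N\cong\R^{2N}$ this is a Hamiltonian system with a polynomial Hamiltonian, so $\Phi_t^N$ is a symplectic diffeomorphism there. This space meets $\bar u+B_r$ in a Euclidean ball of radius $r$. Theorem \ref{thm:gromov} gives $r\leq R+\eps_N$, and we let $N\to\infty$.
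\end{proof}

\subsection{Global well-posedness in $H^s$}

The energy estimate in Proposition \ref{prop:flow} is a variant of the one in \cite{BT,R}. There one subtracts from $u$ the solution issued from the high frequencies of $u_0$, while we subtract $u_0$ itself. To reach $L^2$ we subtract one more term of the Taylor expansion in time. Removing an explicit rough part in this way is a standard device; see \cite{F} for its use with random data for BBM. We no longer assume zero mean.

\begin{thm}[\cite{R}]
Equation \eqref{eq:bbm} is globally well-posed in $H^s(\T)$ for every $s\geq0$.
\end{thm}

\begin{proof}
The operator $K$ is the convolution with the bounded function $\sinh(\pi-x)/(2\sinh\pi)$, $0<x<2\pi$, and its symbol is $O(1/|k|)$. So it maps $L^1$ boundedly into $L^\infty\cap H^{1/4}$. Moreover $H^{1/4}\subset L^4$, and $H^m$ is an algebra for $m\geq1$. Hence $F$ is a continuous polynomial map
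$$L^2\to L^\infty\cap H^{1/4},\qquad H^{1/4}\to H^1,\qquad H^m\to H^{m+1}\quad(m=1,2,\dots).$$
In particular it is such a map $H^s\to H^s$ for each $s\geq0$, and the Cauchy--Lipschitz theorem gives local well-posedness. Let $u_0\in H^s$. Applied successively in $u(t)=u_0+\int_0^tF(u)\,d\tau$, the same mapping properties turn an $L^2$ bound on a bounded time interval into an $H^s$ bound. It thus suffices to bound $\|u\|_{L^2}$.

Write $u=u_0+g+w$ with $g=tF(u_0)\in L^\infty$. Since $u-u_0=\int_0^tF(u)\,d\tau$ is continuous with values in $L^\infty$, the derivative
$$\dot w=F(u)-F(u_0)=K\Big((u-u_0)\big(1+\tfrac12(u+u_0)\big)\Big)$$
is continuous with values in $H^1$. As $w(0)=0$, the function $w$ is $C^1$ with values in $H^1$, and \eqref{eq:cancel} gives
$$\frac12\frac d{dt}\|w\|_{H^1}^2=\int_\T\Big(g\big(1+u_0+\tfrac12g\big)+(u_0+g)w\Big)w_x\,dx .$$
On bounded time intervals, $g(1+u_0+\frac12g)$ and $u_0+g$ are bounded in $L^2$. Gronwall's lemma bounds $\|w\|_{H^1}$ as before, and hence $\|u\|_{L^2}$.
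\end{proof}

\end{document}
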